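\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbf{R}^n}
\newcommand{\jx}{\langle x\rangle}

\title[Semilinear waves with space-time dependent damping]{A short proof of global existence for semilinear waves with space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wakasugi proved that the semilinear wave equation with damping coefficient
$a_0\jx^{-\alpha}(1+t)^{-\beta}$, where $\alpha,\beta\ge0$ and $\alpha+\beta<1$,
has global solutions for small, exponentially decaying data when the power of the nonlinearity exceeds $1+2/(n-\alpha)$.
We give a short proof of this theorem, with the same data, weight and decay rates.
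A weighted Poincar\'e inequality replaces the decomposition of space into zones.
One differential inequality then gives a linear estimate, and the solution is obtained by a single contraction on the whole time axis.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u+a(x)b(t)u_t=f(u),& t>0,\ x\in\Rn,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x),& x\in\Rn,
\end{cases}
\end{equation}
for a real-valued function $u$, with $(u_0,u_1)\in H^1(\Rn)\times L^2(\Rn)$.
Writing $\jx=(1+|x|^2)^{1/2}$, we assume throughout that
\[
a(x)=a_0\jx^{-\alpha},\quad b(t)=(1+t)^{-\beta},\qquad
a_0>0,\quad \alpha,\beta\ge0,\quad \alpha+\beta<1,
\]
and that $f(u)$ is $\pm|u|^p$ or $|u|^{p-1}u$, where
\begin{equation}\label{eq:p}
1<p<\infty\quad(n=1,2),\qquad 1<p\le\frac{n}{n-2}\quad(n\ge3).
\end{equation}
Our purpose is to simplify the proof of Wakasugi's theorem \cite{Wa} that small data give global solutions when $p>1+2/(n-\alpha)$.

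Under the condition $\alpha+\beta<1$, solutions of the linear equation decay essentially like those of $a(x)b(t)u_t=\Delta u$.
Estimates of this kind are due to Matsumura \cite{M} for constant damping, to Wirth \cite{Wi} for $\alpha=0$, to Todorova and Yordanov \cite{TY2} for $\beta=0$, and to Kenigson and Kenigson \cite{KK} for damping that depends on both variables.
Nishihara \cite{N} and Lin, Nishihara and Zhai \cite{LNZ1} developed the corresponding weighted energy estimates for equations with absorption.

For the source term $|u|^p$ and constant damping, Todorova and Yordanov \cite{TY1} found that the exponent $1+2/n$ separates small data global existence from blow-up, and Zhang \cite{Z} settled the borderline case.
Ikehata and Tanizawa \cite{IT} extended the existence result to data without compact support.
An elementary proof for polynomially decaying data, which relies on Matsumura's estimates, is given in \cite{Wa2}.
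The threshold is $1+2/(n-\alpha)$ when $\beta=0$, by Ikehata, Todorova and Yordanov \cite{ITY}, and $1+2/n$ when $\alpha=0$, by Lin, Nishihara and Zhai \cite{LNZ2}.

For damping that depends on both variables, besides \cite{Wa}, Khader \cite{Kh} obtained global existence above an exponent which is larger than $1+2/(n-\alpha)$ if $\beta>0$.
Nishihara, Sobajima and Wakasugi \cite{NSW} treated $\alpha<0$ with compactly supported data.

The theorem is stated in terms of a parameter $\delta>0$ and the quantities
\begin{equation}\label{eq:psi}
\psi(t,x):=A\frac{\jx^{2-\alpha}}{(1+t)^{1+\beta}},\qquad
A:=\frac{(1+\beta)a_0}{(2-\alpha)^2(2+\delta)},
\end{equation}
\begin{equation}\label{eq:eps}
\varepsilon:=\frac{3(1+\beta)(n-\alpha)}{2(2-\alpha)(2+\delta)}\delta,\qquad
I_0^2:=\int_{\Rn}e^{2\psi(0,x)}(u_1^2+|\nabla u_0|^2+u_0^2)\,dx.
\end{equation}

\begin{theorem}[{Wakasugi \cite[Theorem 1.1]{Wa}}]\label{thm}
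Suppose that $p$ satisfies \eqref{eq:p} and $p>1+2/(n-\alpha)$, and let
\[
0<\delta\le\delta_0:=1-\frac{2}{(n-\alpha)(p-1)}.
\]
For all data with $I_0$ small enough, \eqref{eq:main} has exactly one solution
$u$ in $C([0,\infty);H^1(\Rn))\cap C^1([0,\infty);L^2(\Rn))$, and
\begin{align}
\int_{\Rn}e^{2\psi}u^2\,dx
&\le C_\delta I_0^2(1+t)^{-(1+\beta)\frac{n-2\alpha}{2-\alpha}+\varepsilon},\label{eq:dec1}\\
\int_{\Rn}e^{2\psi}(u_t^2+|\nabla u|^2)\,dx
&\le C_\delta I_0^2(1+t)^{-(1+\beta)\left(\frac{n-\alpha}{2-\alpha}+1\right)+\varepsilon}\label{eq:dec2}
\end{align}
for $t\ge0$, with $C_\delta$ independent of $t$ and of the data.
\end{theorem}

\begin{remark}
The value of $\delta_0$ is not specified in \cite{Wa}.
Also, the last step of the proof there uses the factor $e^{2\psi}$ to compensate for the decay of $a(x)$ in the $L^2$ estimate.
The argument below gives \eqref{eq:dec1} as stated, with the full weight.
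\end{remark}

The exponential decay outside a parabolic region, also obtained in \cite{Wa}, follows at once.

\begin{corollary}\label{cor}
For $\rho>0$ let $\Omega_\rho(t):=\{x\in\Rn;\ \jx^{2-\alpha}\ge(1+t)^{1+\beta+\rho}\}$.
The solution in Theorem \ref{thm} satisfies
\[
\int_{\Omega_\rho(t)}(u_t^2+|\nabla u|^2+u^2)\,dx
\le C_\delta I_0^2(1+t)^{-(1+\beta)\frac{n-2\alpha}{2-\alpha}+\varepsilon}e^{-2A(1+t)^\rho}.
\]
\end{corollary}

We now describe the simplification.
The weight, the multipliers $e^{2\psi}u_t$ and $e^{2\psi}u$, and the use of a large time shift $t_0$ come from \cite{TY1,IT,N,LNZ1,Wa}.
The second multiplier produces the term $\psi_tuu_t$.
If this term is estimated pointwise, as in \cite{Wa,NSW}, it leaves a multiple of $|\psi_t|u_t^2/(ab)$, and $1/a$ is unbounded when $\alpha>0$.
The proof in \cite{Wa}, following \cite{LNZ1}, therefore uses different multipliers inside and outside a moving sphere, matches the boundary terms, and then subdivides the outer zone.

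We estimate this term after integration instead.
The weight confines $u$ to the length scale $R=(1+t)^{(1+\beta)/(2-\alpha)}$, in the sense that a Poincar\'e inequality with constant $CR$ holds for the measure $e^{2\psi}dx$.
The main observation is that it also holds for $|\psi_t|e^{2\psi}dx$.
The integral of $e^{2\psi}\psi_tuu_t$ is then at most $CR$ times the dissipation from the first multiplier, which is negligible because $R=o(t)$.
No zones are needed.

The substitution $v=e^\psi u$ behind these inequalities is classical.
For damped waves it was used in \cite{TY1,IT} to prove weighted Gagliardo--Nirenberg inequalities, and by Sobajima and Wakasugi \cite{SW} to prove a Hardy-type inequality.

A second saving comes from treating $f(u)$ as a source in $L^2$, rather than putting its primitive into the energy.
Only one nonlinear term has to be estimated, and neither a local existence theorem in weighted spaces nor a continuation argument is required.
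The only results we quote are the basic existence theorem for linear wave equations and the Gagliardo--Nirenberg inequality.

\section{Proof of Theorem \ref{thm}}

We write $\|\cdot\|_r$ for the norm of $L^r(\Rn)$ and $\|\cdot\|=\|\cdot\|_2$.
An integral without a domain is taken over $\Rn$ with respect to $x$.
Positive constants depending only on $n,a_0,\alpha,\beta,p,\delta$ are denoted by $C$.
We abbreviate
\[
s:=1+t,\qquad c:=a(x)b(t),\qquad q:=-\psi_t=(1+\beta)\psi/s>0,
\]
\[
\gamma:=\frac{1+\beta}{2-\alpha},\qquad R:=s^\gamma,\qquad
m:=\gamma(n-\alpha),\qquad k:=m+\beta-\varepsilon.
\]
Note that $\gamma<1$ because $\alpha+\beta<1$.
Since $\delta<1$, we have $\varepsilon<m\delta<m$ and $k>0$. Moreover,
\begin{equation}\label{eq:k}
k+1=\gamma(n+2-2\alpha)-\varepsilon.
\end{equation}

Let $Y:=C([0,\infty);H^1(\Rn))\cap C^1([0,\infty);L^2(\Rn))$, and consider the linear problem
\begin{equation}\label{eq:lin}
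u_{tt}-\Delta u+cu_t=g,\qquad (u,u_t)|_{t=0}=(u_0,u_1).
\end{equation}
The coefficient $c$ is nonnegative, smooth, and bounded together with all its derivatives.
Hence the following textbook result applies (see, for example, \cite[Chapter I]{So}).

\begin{proposition}\label{prop:basic}
For $(u_0,u_1)\in H^1\times L^2$ and $g\in L^1_{\rm loc}([0,\infty);L^2)$, problem \eqref{eq:lin} has a unique solution $u\in Y$, and
\begin{equation}\label{eq:basic}
\|u(t)\|_{H^1}+\|u_t(t)\|
\le C(1+t)\Big(\|u_0\|_{H^1}+\|u_1\|+\int_0^t\|g(\tau)\|\,d\tau\Big).
\end{equation}
If $u_0,u_1\in C_0^\infty(\Rn)$ and $g\in C_0^\infty((0,\infty)\times\Rn)$, then $u$ is smooth and is supported in $\{|x|\le r+t\}$ for some $r>0$.
\end{proposition}

We look for the solution in the space $X$ of all $u\in Y$ such that
\[
\|u\|_X^2:=\sup_{t\ge0}\ s^{k+1}\int e^{2\psi}\big(u_t^2+|\nabla u|^2+R^{-2}u^2\big)<\infty.
\]
A Cauchy sequence in $X$ converges in $Y$ locally uniformly in time, so $X$ is complete by Fatou's lemma.
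By \eqref{eq:k}, the estimates \eqref{eq:dec1} and \eqref{eq:dec2} together say that $\|u\|_X\le CI_0$.

We next collect the properties of the weight. Differentiation of \eqref{eq:psi} gives
\[
q=\frac{\gamma^2}{2+\delta}\,\frac{c\jx^2}{s^2},\qquad
\nabla\psi=\frac{\gamma}{2+\delta}\,\frac{c}{s}\,x,\qquad
\Delta\psi=\frac{\gamma}{2+\delta}\,\frac cs\Big(n-\alpha\frac{|x|^2}{\jx^2}\Big).
\]
Since $m-\varepsilon=(2-\delta/2)m/(2+\delta)$, these formulas show that
\begin{equation}\label{eq:w1}
2|\nabla\psi|^2\le cq,\qquad
\Big(2-\frac\delta2\Big)\Delta\psi\ge(m-\varepsilon)\frac cs.
\end{equation}
The inequality $1+z^2\ge z^\alpha$, with $z=\jx/s$, gives
\begin{equation}\label{eq:w2}
c+q\ge C^{-1}s^{-\alpha-\beta}.
\end{equation}
Finally, put $y:=\jx/R$, so that $\psi=Ay^{2-\alpha}$ and $c/s=a_0R^{-2}y^{-\alpha}$. Then
\begin{equation}\label{eq:w3}
s/c\le CR^2e^{2(p-1)\psi}.
\end{equation}
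Using also $c/s\le a_0$ and $0\le\alpha<1$, we get
\begin{equation}\label{eq:w4}
|\nabla\psi|^2+\Delta\psi
\ge\frac1C\Big(\frac{c^2\jx^2}{s^2}+\frac cs\Big)
\ge\frac{y^{2-2\alpha}+y^{-\alpha}}{CR^2}\ge\frac1{CR^2}.
\end{equation}

\begin{lemma}[Weighted Poincar\'e inequality]\label{lem:P}
Fix $t\ge0$, and let $\omega=1$ or $\omega=q$. If $u\in C_0^\infty(\Rn)$ and $v=e^\psi u$, then
\[
\int\omega\big(|\nabla v|^2+R^{-2}v^2\big)\le C\int\omega e^{2\psi}|\nabla u|^2.
\]
\end{lemma}

\begin{proof}
Expanding the square and integrating the cross term by parts, we find
\begin{equation}\label{eq:square}
\int\omega|\nabla v\mp v\nabla\psi|^2
=\int\omega\big(|\nabla v|^2+|\nabla\psi|^2v^2\big)\pm\int v^2\,\nabla\cdot(\omega\nabla\psi).
\end{equation}
Take the upper signs, and note that $\nabla v-v\nabla\psi=e^\psi\nabla u$.
For both choices of $\omega$, the vector $\nabla\omega$ is a nonnegative multiple of $\nabla\psi$.
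Thus $\nabla\cdot(\omega\nabla\psi)\ge\omega\Delta\psi$, and the lemma follows from \eqref{eq:w4}.
\end{proof}

\begin{proposition}\label{prop:lin}
Suppose that $I_0<\infty$ and
\[
N(g)^2:=\int_0^\infty s^kR^2\|e^{p\psi}g(t)\|^2\,dt<\infty.
\]
Then the solution of \eqref{eq:lin} satisfies $\|u\|_X\le C(I_0+N(g))$.
\end{proposition}

\begin{proof}
By cutting off and mollifying, we can approximate the data and $g$ by test functions in the norms $I_0$ and $N$.
By \eqref{eq:basic}, the corresponding pairs $(u,u_t)$ converge in $H^1\times L^2$ at each time, and the estimate passes to the limit by Fatou's lemma.
We may therefore assume that $u$ is smooth and supported in $\{|x|\le r+t\}$. Set
\begin{gather*}
E:=\int e^{2\psi}(u_t^2+|\nabla u|^2),\qquad
D:=\int e^{2\psi}\big((c+q)u_t^2+q|\nabla u|^2\big),\\
G:=\int e^{2\psi}(2uu_t+cu^2).
\end{gather*}

\emph{Step 1: the multiplier $e^{2\psi}u_t$.}
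The equation and an integration by parts give
\[
E'=-2D-4\int e^{2\psi}u_t\nabla\psi\cdot\nabla u+2\int e^{2\psi}gu_t.
\]
By \eqref{eq:w1}, $4|u_t\nabla\psi\cdot\nabla u|\le\sqrt2\,(cu_t^2+q|\nabla u|^2)$.
As $2-\sqrt2>1/2$, we obtain
\begin{equation}\label{eq:E}
E'+\frac12D\le2\int e^{2\psi}gu_t.
\end{equation}

\emph{Step 2: the multiplier $e^{2\psi}u$.}
With $v=e^\psi u$ we have
\[
-\int e^{2\psi}u\Delta u=\int\nabla(e^\psi v)\cdot\nabla(e^{-\psi}v)
=\int\big(|\nabla v|^2-|\nabla\psi|^2v^2\big).
\]
Since $c_t=-\beta c/s$, the equation yields
\begin{multline}\label{eq:Gid}
G'+2\int\big(|\nabla v|^2+(cq-|\nabla\psi|^2)v^2\big)+\frac\beta s\int cv^2\\
=\int e^{2\psi}(2u_t^2-4quu_t+2gu).
\end{multline}
By \eqref{eq:w1}, the first integral on the left is at least $Q:=\int(|\nabla v|^2+|\nabla\psi|^2v^2)$.
Put $H:=\int v^2\Delta\psi$.
Identity \eqref{eq:square} with $\omega=1$ shows that $Q+H=\|e^\psi\nabla u\|^2$ and $Q\ge H$.
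Therefore, by \eqref{eq:w1} again,
\[
2Q\ge\frac\delta4(Q+H)+\Big(2-\frac\delta2\Big)H
\ge\frac\delta4\|e^\psi\nabla u\|^2+\frac{m-\varepsilon}{s}\int cv^2.
\]
We insert this into \eqref{eq:Gid} and add $\frac\delta4\|e^\psi u_t\|^2$ to both sides. This gives
\begin{equation}\label{eq:G}
G'+\frac ks\int e^{2\psi}cu^2+\frac\delta4E\le\int e^{2\psi}(3u_t^2-4quu_t+2gu).
\end{equation}

\emph{Step 3: combination.}
Let $T:=t_0+t$, where $t_0\ge1$ will be fixed shortly, and put
\[
L:=\nu TE+G,\qquad \nu:=\frac{\delta}{4(k+2)}.
\]
Add $\nu T$ times \eqref{eq:E} to \eqref{eq:G}.
Since $k/T\le k/s$ and $\delta/4-\nu(k+1)=\nu$, we get
\begin{equation}\label{eq:L}
L'+\frac kTL+\frac\nu2(E+TD)\le Z+2\int e^{2\psi}g(\nu Tu_t+u),
\end{equation}
where
\[
Z:=\int e^{2\psi}\Big(3u_t^2+\frac{2k}{T}uu_t-4quu_t\Big).
\]
By \eqref{eq:w2}, and by the Cauchy--Schwarz inequality together with the two cases of Lemma \ref{lem:P},
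\[
\int e^{2\psi}u_t^2\le Cs^{\alpha+\beta}D,\qquad
\int e^{2\psi}|uu_t|\le CRE,\qquad
\int e^{2\psi}q|uu_t|\le CRD.
\]
Let $\sigma:=\max\{\alpha+\beta,\gamma\}<1$.
Both $s^{\alpha+\beta}$ and $R$ are at most $T^\sigma\le t_0^{\sigma-1}T$.
Hence, with a constant $C_1$ independent of $t_0$,
\[
Z\le C_1t_0^{\sigma-1}(E+TD),\qquad L\ge(\nu-C_1t_0^{\sigma-1})TE.
\]
Fix $t_0$ so large that $C_1t_0^{\sigma-1}\le\nu/4$.

For the source term, we use $T\le t_0s$, \eqref{eq:w3} and Lemma \ref{lem:P}:
\begin{align*}
2\int e^{2\psi}g(\nu Tu_t+u)
&\le2\nu\Big(\int\frac Tc\,e^{2\psi}g^2\Big)^{1/2}(TD)^{1/2}+CR\|e^\psi g\|E^{1/2}\\
&\le\frac\nu4(E+TD)+CR^2\|e^{p\psi}g\|^2.
\end{align*}
Thus \eqref{eq:L} reduces to
\[
(T^kL)'\le Cs^kR^2\|e^{p\psi}g\|^2.
\]
Now $L\ge\nu TE/2$, and $L(0)\le CI_0^2$ because $c\le a_0$.
Integration in time gives $s^{k+1}E\le C(I_0^2+N(g)^2)$.
Finally, $R^{-2}\|e^\psi u\|^2\le CE$ by Lemma \ref{lem:P}.
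\end{proof}

To estimate the nonlinearity we use the following classical inequality \cite{Ni}.

\begin{lemma}[Gagliardo--Nirenberg]\label{lem:GN}
Let $p$ satisfy \eqref{eq:p}, and put $\theta:=n(p-1)/(2p)\in(0,1]$. Then
$\|v\|_{2p}\le C\|v\|^{1-\theta}\|\nabla v\|^\theta$ for all $v\in H^1(\Rn)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
Lemmas \ref{lem:P} and \ref{lem:GN} give $\|e^\psi w\|_{2p}\le CR^{1-\theta}\|e^\psi\nabla w\|$ for $w\in C_0^\infty(\Rn)$.
By density, this holds whenever $e^\psi w$ and $e^\psi\nabla w$ are in $L^2$. In particular,
\begin{equation}\label{eq:2p}
\|e^\psi w(t)\|_{2p}\le Cs^{\gamma(1-\theta)-(k+1)/2}\|w\|_X\qquad(w\in X).
\end{equation}
Since $|f(w)-f(\tilde w)|\le p(|w|+|\tilde w|)^{p-1}|w-\tilde w|$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|e^{p\psi}(f(w)-f(\tilde w))\|
\le p\big(\|e^\psi w\|_{2p}+\|e^\psi\tilde w\|_{2p}\big)^{p-1}\|e^\psi(w-\tilde w)\|_{2p}.
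\end{equation}
From \eqref{eq:2p} and \eqref{eq:holder} we obtain, for $w,\tilde w\in X$,
\[
N\big(f(w)-f(\tilde w)\big)
\le C\Big(\int_0^\infty s^{\lambda}\,dt\Big)^{1/2}(\|w\|_X+\|\tilde w\|_X)^{p-1}\|w-\tilde w\|_X.
\]
By \eqref{eq:k} and the definition of $\delta_0$, the exponent here is
\begin{align*}
\lambda&=k+2\gamma+2p\gamma(1-\theta)-p(k+1)\\
&=-1+4\gamma-(p-1)(2m-\varepsilon)
=-1-(p-1)(2m\delta_0-\varepsilon).
\end{align*}
As $\varepsilon<m\delta\le m\delta_0$, we have $\lambda<-1$, and the integral converges.

For $w\in X$, let $\Phi(w)$ be the solution of \eqref{eq:lin} with $g=f(w)$.
By Proposition \ref{prop:lin} and $f(0)=0$, there is a constant $C_2$ such that
\begin{align*}
\|\Phi(w)\|_X&\le C_2\big(I_0+\|w\|_X^p\big),\\
\|\Phi(w)-\Phi(\tilde w)\|_X&\le C_2(\|w\|_X+\|\tilde w\|_X)^{p-1}\|w-\tilde w\|_X.
\end{align*}
If $C_2(4C_2I_0)^{p-1}\le1/2$, then $\Phi$ maps the closed ball $\{\|w\|_X\le2C_2I_0\}$ into itself and is a contraction there.
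Its fixed point $u$ solves \eqref{eq:main} and satisfies \eqref{eq:dec1} and \eqref{eq:dec2}.

It remains to prove uniqueness in the whole class $Y$.
Let $\tilde u\in Y$ be another solution with the same data.
Inequality \eqref{eq:holder} also holds with $\psi$ replaced by $0$.
With Lemma \ref{lem:GN}, it shows that $f(u)$ and $f(\tilde u)$ belong to $C([0,\infty);L^2)$, and that on each bounded time interval
$\|f(u)-f(\tilde u)\|\le K\|u-\tilde u\|_{H^1}$ for some $K$.
Applying \eqref{eq:basic} to $u-\tilde u$ and using Gronwall's inequality, we conclude that $u=\tilde u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On $\Omega_\rho(t)$ we have $\psi\ge As^\rho$.
Since $R\ge1$, the integral in question is at most $e^{-2As^\rho}R^2s^{-k-1}\|u\|_X^2$.
The claim follows from \eqref{eq:k} and $\|u\|_X\le CI_0$.
\end{proof}

\end{document}
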